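# A SHORT PROOF OF THE OPTIMAL SCALINGS FOR LOCAL METROPOLIS–HASTINGS CHAINS ON NONPRODUCT TARGETS

Claude

*Autonomous unpublished manuscript*

Beskos, Roberts and Stuart found the asymptotic acceptance rate and squared jump distance of the random-walk Metropolis and simplified Langevin algorithms, for targets obtained by reweighting a product law. We give a short, self-contained proof of their theorem. The acceptance function $1\wedge e^r$ is an average of the exponentials $e^{zr}$ over the line $\operatorname{Re}z=1/2$. These factorize over coordinates, and on this line one scalar estimate handles both algorithms, all three step-size regimes and the change of measure. No central limit theorem or high-order Taylor expansion is needed. The proof uses weaker hypotheses than the original and gives stretched-exponential decay when the step-size is too large.

**1. Introduction.** A local Markov chain Monte Carlo (MCMC) algorithm on $\mathbb R^n$ must usually shorten its steps as $n$ grows, and optimal scaling theory determines by how much. This paper reproves the main theorem of Beskos, Roberts and Stuart [2], which answers the question for a class of nonproduct targets arising from conditioned diffusions and Bayesian inverse problems.

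Let $f=e^{-g}$ be a probability density on $\mathbb R$. The target is a probability density of the form

$$
\pi_n(x)=e^{-\phi_n(x)}\tilde\pi_n(x),\qquad \tilde\pi_n(x)=\prod_{j=1}^n\frac1{\lambda_j}f\Big(\frac{x_j}{\lambda_j}\Big),\tag{1.1}
$$

where the scales $\lambda_j=\lambda_{j,n}>0$ may depend on $n$. With $Z\sim\mathcal N(0,I_n)$, the random-walk Metropolis (RWM) and the simplified Langevin algorithm (SLA) propose

$$
\text{RWM: } y=x+\sigma_nZ,\qquad \text{SLA: } y=x+\frac{\sigma_n^2}{2}\nabla\log\tilde\pi_n(x)+\sigma_nZ.
$$

Write $q_n(x,y)$ for the proposal density. The next state $x'$ is $y$ with probability

$$
a_n(x,y)=1\wedge e^{\phi_n(x)-\phi_n(y)+R_n},\qquad R_n=\log\frac{\tilde\pi_n(y)q_n(y,x)}{\tilde\pi_n(x)q_n(x,y)},
$$

and is $x$ otherwise. We study the stationary acceptance rate and the squared jump distance of a fixed coordinate $m$:

$$
\alpha_n=E_{\pi_n}[a_n(x,y)],\qquad S_n=E_{\pi_n}[(x'_m-x_m)^2].
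$$

For i.i.d. targets, [8] and [9] obtained the scalings $\sigma_n^2\asymp n^{-1}$ for RWM and $\sigma_n^2\asymp n^{-1/3}$ for the Langevin algorithm. Reference [2] shows that for (1.1) with $\lambda_j\asymp j^{-\kappa}$ these become $n^{-2\kappa-1}$ and $n^{-2\kappa-1/3}$, and it describes $\alpha_n$ and $S_n$ at and on both sides of these critical values. The proof expands $R_n$ to sixth order for SLA, imports identities for the coefficients from [9], and applies the Lindeberg–Feller and martingale central limit theorems. Steps above the critical size require expansions and moment bounds of arbitrarily high order.

Later work simplified the product case. By the symmetry of the Metropolis–Hastings ratio, the mean of $R_n$ is asymptotically minus half its variance; see [1] for Hamiltonian proposals and [12] in general. The simplest treatment we know is that of Dobson, Sanz-Serna and Zygalakis [3], which combines this relation with Lindeberg's theorem. Its main results cover scaled products at the critical step-size, so they leave the change of measure and the decay for large steps to be proved separately. For Gaussian reference laws, [6] and [7] treat changes of measure and go on to prove diffusion limits.

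Our starting point is that the Cauchy law $\mu(dt)=dt/\{2\pi(t^2+1/4)\}$ has characteristic function $e^{-|r|/2}$. Hence

$$
1\wedge e^r=e^{r/2}e^{-|r|/2}=\int e^{zr}\,\mu(dt),\qquad z=\tfrac12+it.\tag{1.2}
$$

Under the reference law, $E[e^{zR_n}\mid x]$ is a product of independent factors. Since $1-z=\bar z$, symmetry gives its first two moments from the leading term of the log-ratio alone. These moments show that it is asymptotically deterministic, so a bounded reweighting of $x$ cannot affect the limit.

The ingredients have precedents. Formula (1.2) is used in machine learning to represent the intersection kernel [11]. The symmetry of the log-ratio under the weight $e^{r/2}$, and its use to restrict attention to $\{r<0\}$, appear in [12]. The quantity $E[e^{zr}]$ is a Hellinger transform, and our scalar estimate is a version of Le Cam's differentiability in quadratic mean [5], obtained by a device familiar from Lemma 7.6 of [10]. The inequality used for large steps is the Bhattacharyya bound [4]. Conditioning on the current state is standard in diffusion limits [6, 7, 8, 13]. Our contribution is to combine these through (1.2) into a single argument for the whole theorem.

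Section 2 states the results, of which Theorem 3 is the theorem of [2]. Section 3 compares the proof with earlier ones. Appendix A finds the leading term of the log-ratio in one dimension, and Appendix B contains the proofs.

**2. The main results.** Set $k=1$ for RWM and $k=3$ for SLA. The following condition is in force throughout.

CONDITION 1. The function $g$ is $k$ times continuously differentiable, $g',\dots,g^{(k)}$ grow at most polynomially, and $f$ has moments of every order.

For $X\sim f$ define

$$
K^{\mathrm{RWM}}=E[g'(X)^2],\qquad K^{\mathrm{SLA}}=\tfrac1{48}E[5g'''(X)^2+3g''(X)^3],\tag{2.1}
$$

and let $K$ be the constant for the algorithm at hand. Appendix A shows that $K>0$. With $\Phi$ the standard normal distribution function, put

$$
h_j=\frac{\sigma_n}{\lambda_j},\qquad \bar h_n=\max_{j\le n}h_j,\qquad v_n=K\sum_{j=1}^nh_j^{2k},\qquad A(v)=2\Phi\Big(-\frac{\sqrt v}{2}\Big).
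$$

Unless a subscript indicates otherwise, expectations and probabilities refer to $x$ drawn from the *reference* law $\tilde\pi_n$, with $y$ proposed from $x$.

2.1. *The product case.* The first result says that the acceptance probability hardly depends on the current state and is governed by the single number $v_n$.

THEOREM 1. *If $\bar h_n\to0$, then*

$$
E[1\wedge e^{R_n}\mid x]-A(v_n)\to0\quad\text{in }L_1,\qquad E[1\wedge e^{R_n}]\le e^{-(1+o(1))v_n/8}.
$$

2.2. *The general case.* To pass to $\pi_n$ we require its density with respect to $\tilde\pi_n$ to be bounded.

CONDITION 2. For some $M\in\mathbb R$ and all large $n$, we have $\phi_n\ge M$ on $\mathbb R^n$.

THEOREM 2. *Assume Condition 2, that $\bar h_n\to0$, and that $\phi_n(y)-\phi_n(x)\to0$ in probability. Then*

$$
\alpha_n=A(v_n)+o(1),\qquad S_n=\sigma_n^2\{A(v_n)+o(1)\}.\tag{2.2}
$$

*Moreover,*

$$
\alpha_n\le e^{-M}e^{-(1+o(1))v_n/8},\qquad S_n=\mathcal O(\sigma_n^2\sqrt{\alpha_n}).\tag{2.3}
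$$

The hypothesis on $\phi_n(y)-\phi_n(x)$ is singled out in Remark 1 of [2], there with convergence in every $L_q$.

2.3. *Optimality.* We now specialize to the setting of [2]. Write $|x|_s=(\sum_{j\le n}j^{2s}x_j^2)^{1/2}$.

CONDITION 3. (i) There are $\kappa\ge0$ and $c_-,c_+>0$ such that $c_-j^{-\kappa}\le\lambda_{j,n}\le c_+j^{-\kappa}$ whenever $1\le j\le n$.

(ii) There are $s,s'<\kappa-1/2$ and a locally bounded $\delta:[0,\infty)^2\to[0,\infty)$ such that, for all large $n$ and all $x,y\in\mathbb R^n$,

$$
|\phi_n(y)-\phi_n(x)|\le\delta(|x|_s,|y|_s)\,|y-x|_{s'}.
$$

THEOREM 3. *Assume Conditions 2 and 3, and let $\sigma_n^2=l^2n^{-\rho}$ with $l>0$. As $n\to\infty$:*

(i) *if $\rho=2\kappa+1/k$ and $T=\lim_n n^{-(2k\kappa+1)}\sum_{j\le n}\lambda_j^{-2k}$ exists, then*

$$
\alpha_n\to a(l):=2\Phi\Big(-\frac{l^k}{2}\sqrt{KT}\Big),\qquad n^\rho S_n\to l^2a(l);
$$

(ii) *if $\rho>2\kappa+1/k$, then $\alpha_n\to1$ and $n^\rho S_n\to l^2$;*

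(iii) *if $2\kappa<\rho<2\kappa+1/k$, then $\alpha_n$ and $S_n$ are $\mathcal O(\exp\{-cn^{1-k(\rho-2\kappa)}\})$ for some $c>0$. In particular, both are $o(n^{-p})$ for every $p\ge0$.*

For $\lambda_j=j^{-\kappa}$ the limit in (i) exists and $T=1/(1+2k\kappa)$.

Thus the order of $S_n$ is greatest at $\rho=2\kappa+1/k$. In terms of $u=l^k\sqrt{KT}/2$, the coefficient $l^2a(l)$ is proportional to $u^{2/k}\Phi(-u)$, whose maximizer depends only on $k$. The corresponding acceptance rates are the familiar $0.234$ for RWM and $0.574$ for SLA, to three decimals.

REMARK 1. Theorem 3 contains Theorems 3 and 4 of [2], in the extended form of Corollary 1 there. The case $\phi_n\equiv0$ gives Theorem 1 of [2], and the remaining Theorem 2 is recovered in Remark B.1. Our hypotheses are weaker, since [2] takes $g$ infinitely differentiable and also imposes a polynomial growth bound on $\phi_n$ (its Condition 5(ii)).

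REMARK 2. Two misprints in [2] matter when comparing constants. The formula for $a^{\mathrm{SLA}}$ in its Theorem 1 shows $K^{\mathrm{RWM}}$ in place of $K^{\mathrm{SLA}}$. Also, the constant $\tau$ of that theorem is $1/T$, whereas its Corollary 1 writes $\tau$ for $T$.

**3. Conclusions.** The proof is related to the Fourier proof of the central limit theorem, but it works on the line $\operatorname{Re}z=1/2$ instead of the imaginary axis. There, $1-E[e^{zr}]$ is exactly half a squared $L_2$-distance. As a result, Lemma B.1 replaces three separate parts of the earlier arguments.

- Its first estimate gives the limiting acceptance rate. The mean of $R_n$ is never computed, whether by expansion [2] or by a mean–variance theorem [3, 12], and there is no Lindeberg condition to check.
- The same estimate at $z=1/2$ gives the decay for large steps, in place of the expansions and moment bounds of arbitrary order in [2].
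- Its second estimate accounts for the change of measure, in place of the martingale central limit theorem.

Besides basic measure theory, the only outside facts used are the mean value theorem, the error formula for the trapezoidal rule, and the Fourier–Laplace transforms of the Cauchy and normal laws.

## APPENDIX A: THE LOG-RATIO IN ONE DIMENSION

Let $X\sim f$ and $\xi\sim\mathcal N(0,1)$ be independent. For $h>0$ set

$$
Y=X+hU_h,\qquad U_h=\xi\ \ \text{(RWM)},\qquad U_h=\xi-\tfrac h2g'(X)\ \ \text{(SLA)}.
$$

The pair $(X,Y)$ has a positive density $p_h$ on $\mathbb R^2$. Define

$$
r_h=\log\frac{p_h(Y,X)}{p_h(X,Y)}.
$$

Both $U_h$ and $r_h$ are functions of $(X,\xi)$. Under $\tilde\pi_n$ the pairs $(X_j,Z_j)$, with $X_j=x_j/\lambda_j$, are independent copies of $(X,\xi)$. Rescaling each coordinate gives

$$
y_j-x_j=\lambda_jh_jU_{h_j}(X_j,Z_j),\qquad R_n=\sum_{j=1}^nr_{h_j}(X_j,Z_j).\tag{A.1}
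$$

LEMMA A.1. *There are square-integrable functions $C$ and $D$ of $(X,\xi)$ such that $|r_h|\le h^kD$ for $h\le1$, and $h^{-k}r_h\to C$ pointwise as $h\to0$. The function $C$ is odd in $\xi$, and $E[C^2]=K>0$.*

PROOF. Below, $\eta$ and $\eta'$ denote points between $X$ and $Y$.

*The RWM algorithm.* By the mean value theorem,

$$
r_h=g(X)-g(Y)=-h\xi g'(\eta).\tag{A.2}
$$

So $C=-\xi g'(X)$ and $E[C^2]=K$. This is positive because $e^{-g}$ is integrable, so that $g$ is not constant.

*The SLA algorithm.* Inserting the Gaussian proposal density gives

$$
r_h=\Big\{(Y-X)\frac{g'(X)+g'(Y)}2-\int_X^Yg'\Big\}-\frac{h^2}8\{g'(Y)^2-g'(X)^2\}.
$$

The first bracket is the error of the trapezoidal rule for $g'$, which equals $(Y-X)^3g'''(\eta)/12$. Applying the mean value theorem to the second, we get

$$
r_h=h^3\big\{\tfrac1{12}U_h^3g'''(\eta)-\tfrac14U_h\,(g'g'')(\eta')\big\}.\tag{A.3}
$$

So $C=\frac1{12}\xi^3g'''(X)-\frac14\xi\,(g'g'')(X)$. If $C$ vanished almost surely, then $g'g''\equiv0$. This would make $(g')^2$ constant and $g$ affine, contradicting the integrability of $e^{-g}$. Hence $E[C^2]>0$. Averaging over $\xi$ gives

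$$
48E[C^2]=E_f[5(g''')^2-6g'g''g'''+3(g'g'')^2].
$$

The integration by parts $E_f[g'\psi]=E_f[\psi']$, with $\psi=g'(g'')^2$, turns this into (2.1).

For either algorithm and $h\le1$, the quantities $|U_h|$, $|\eta|$ and $|\eta'|$ are bounded by a fixed polynomial in $|X|$ and $|\xi|$. By (A.2), (A.3) and Condition 1, so is $h^{-k}|r_h|$. This provides $D$. $\square$

## APPENDIX B: PROOFS

The three theorems rest on the following scalar estimate.

LEMMA B.1. *Fix $z$ with $\operatorname{Re}z=1/2$, and let $G_h=E[e^{zr_h}\mid X]$. Then $E[G_h]$ is real and, as $h\to0$,*

$$
E[G_h]=1-\tfrac12K|z|^2h^{2k}+o(h^{2k}),\qquad E|G_h|^2=1-K|z|^2h^{2k}+o(h^{2k}).
$$

PROOF. Write $p=p_h(u,u')$, $p_*=p_h(u',u)$ and $\Delta_h=e^{zr_h}-1$. Double integrals are over $(u,u')\in\mathbb R^2$. We have

$$
E|e^{zr_h}|^2=\iint p_*=1,\qquad E[G_h]=\iint p^{\bar z}p_*^{z}.
$$

Exchanging $u$ and $u'$ conjugates the last integral, so it is real. The same exchange preserves $|p_*^z-p^z|$ and swaps the regions $\{p_*<p\}$ and $\{p_*>p\}$. Therefore

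$$
2-2E[G_h]=E|\Delta_h|^2=\iint|p_*^z-p^z|^2=2E\big[|\Delta_h|^2;\,r_h<0\big].\tag{B.1}
$$

By Lemma A.1, $h^{-k}\Delta_h\to zC$ pointwise. On $\{r_h<0\}$ we have $|\Delta_h|\le|z||r_h|\le|z|h^kD$. Dominated convergence on the right of (B.1) gives

$$
h^{-2k}E|\Delta_h|^2\to2|z|^2E[C^2;\,C<0]=K|z|^2,\tag{B.2}
$$

where the equality holds because $C$ is odd in $\xi$. This proves the first estimate.

By (B.2), the $L_2$-norm of $h^{-k}\Delta_h$ converges to that of its pointwise limit $zC$. The convergence therefore holds in $L_2$, as one sees by applying Fatou's lemma to

$$
2|h^{-k}\Delta_h|^2+2|zC|^2-|h^{-k}\Delta_h-zC|^2\ge0.
$$

Conditioning on $X$, and using oddness again, we obtain $h^{-k}(G_h-1)\to zE[C\mid X]=0$ in $L_2$. The second estimate now follows from

$$
E|G_h|^2=2E[G_h]-1+E|G_h-1|^2.\qquad\square
$$

PROOF OF THEOREM 1. Fix $z=\frac12+it$. By (A.1),

$$
P_n(z):=E[e^{zR_n}\mid x]=\prod_{j=1}^nG_{h_j}(X_j)
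$$

is a product of independent factors. Since $\bar h_n\to0$, we may take logarithms in Lemma B.1 and sum over $j$. This gives

$$
E[P_n(z)]=e^{-(1+o(1))|z|^2v_n/2},\qquad E|P_n(z)|^2=e^{-(1+o(1))|z|^2v_n}.\tag{B.3}
$$

As $1\wedge e^r\le e^{r/2}$, the case $z=1/2$ proves the second assertion.

Put $c_n(z)=e^{-|z|^2v_n/2}$. As $\varepsilon\to0$, $e^{-(1+\varepsilon)u}\to e^{-u}$ uniformly in $u\ge0$. The two moments in (B.3) are thus $c_n(z)+o(1)$ and $c_n(z)^2+o(1)$, and so

$$
E|P_n(z)-c_n(z)|^2\to0.\tag{B.4}
$$

To integrate $c_n$, take $N\sim\mathcal N(-v_n/2,v_n)$, for which $E[e^{zN}]=e^{-z(1-z)v_n/2}=c_n(z)$. Weighting by $e^N$ turns the law of $N$ into that of $-N$, so (1.2) gives

$$
\int c_n(z)\,\mu(dt)=E[1\wedge e^N]=2\,\mathbb P[N>0]=A(v_n).
$$

Now apply (1.2) to $R_n$. Since $E|e^{zR_n}|\le(E[e^{R_n}])^{1/2}=1$, Fubini's theorem yields

$$
E\big|E[1\wedge e^{R_n}\mid x]-A(v_n)\big|\le\int E|P_n(z)-c_n(z)|\,\mu(dt).
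$$

The integrand is at most $2$ and tends to zero for each $t$ by (B.4). Bounded convergence completes the proof. $\square$

PROOF OF THEOREM 2. Let $B=e^{-M}$ and $U=U_{h_m}(X_m,Z_m)$, and define

$$
W_n=e^{-\phi_n(x)}a_n(x,y)=e^{-\phi_n(x)}\wedge e^{-\phi_n(y)+R_n}.\tag{B.5}
$$

Then

$$
\alpha_n=E[W_n],\qquad S_n=\sigma_n^2E[U^2W_n],\qquad 0\le W_n\le B(1\wedge e^{R_n}).
$$

Also $U\to Z_m$ in $L_4$, by Condition 1. The first bound in (2.3) follows from Theorem 1. The second follows from the Cauchy–Schwarz inequality, because $E[W_n^2]\le B\alpha_n$.

For (2.2), let $R_n'$ be the sum in (A.1) without its $m$th term, and set

$$
W_n'=e^{-\phi_n(x)}(1\wedge e^{R_n'}).
$$

Both $W_n$ and $W_n'$ lie in $(0,B]$, so

$$
|W_n-W_n'|\le B\,|\log W_n-\log W_n'|\le B\big\{|\phi_n(y)-\phi_n(x)|+|r_{h_m}(X_m,Z_m)|\big\}.
$$

The right side tends to zero in probability. Being bounded, $W_n-W_n'$ tends to zero in $L_2$. Since $Z_m$ is independent of $W_n'$, it follows that

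$$
\alpha_n=E[W_n']+o(1),\qquad \sigma_n^{-2}S_n=E[Z_m^2W_n']+o(1)=E[W_n']+o(1).
$$

Finally, apply Theorem 1 to the coordinates $j\ne m$. Omitting coordinate $m$ changes $v_n$ by $Kh_m^{2k}\to0$, and $A$ is uniformly continuous on $[0,\infty)$. Hence $E[1\wedge e^{R_n'}\mid x]-A(v_n)\to0$ in $L_1$. The weight $e^{-\phi_n(x)}$ is at most $B$ and has mean one, so $E[W_n']=A(v_n)+o(1)$. $\square$

PROOF OF THEOREM 3. In all three cases $\rho>2\kappa$, so $\bar h_n=\mathcal O(n^{\kappa-\rho/2})\to0$. For any $u<\kappa-1/2$, the sums $\sum_{j\le n}j^{2u}\lambda_j^2$ are bounded in $n$. By (A.1),

$$
E|x|_u^2=\mathcal O(1),\qquad E|y-x|_u^2=\mathcal O(\bar h_n^2).
$$

Thus $|x|_s$ and $|y|_s$ are bounded in probability, while $|y-x|_{s'}\to0$ in probability. As $\delta$ is bounded on bounded sets, Condition 3(ii) gives $\phi_n(y)-\phi_n(x)\to0$ in probability. Theorem 2 therefore applies, with

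$$
v_n=Kl^{2k}n^{-k\rho}\sum_{j=1}^n\lambda_j^{-2k}\asymp n^{1-k(\rho-2\kappa)}.\tag{B.6}
$$

In case (i) we have $v_n\to Kl^{2k}T$, and in case (ii) we have $v_n\to0$, so both follow from (2.2). Case (iii) follows from (2.3). $\square$

REMARK B.1. Theorem 2 of [2] assumes about $\phi_n$ only that $|\phi_n|\le M$. In that case (B.5) gives

$$
e^{-M}E[1\wedge e^{R_n}]\le\alpha_n\le e^{M}E[1\wedge e^{R_n}].
$$

Under Condition 3(i), Theorem 1 and (B.6) then yield its two conclusions: $\liminf_n\alpha_n>0$ if $\rho\ge2\kappa+1/k$, and $n^p\alpha_n\to0$ for every $p\ge0$ if $2\kappa<\rho<2\kappa+1/k$.

## REFERENCES

[1] BESKOS, A., PILLAI, N., ROBERTS, G., SANZ-SERNA, J. M. and STUART, A. (2013). Optimal tuning of the hybrid Monte Carlo algorithm. *Bernoulli* **19** 1501–1534.

[2] BESKOS, A., ROBERTS, G. and STUART, A. (2009). Optimal scalings for local Metropolis–Hastings chains on nonproduct targets in high dimensions. *Ann. Appl. Probab.* **19** 863–898. arXiv:0908.0865.

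[3] DOBSON, P., SANZ-SERNA, J. M. and ZYGALAKIS, K. C. (2026). Optimal scaling of MCMC algorithms: The Hamiltonian approach. Preprint, arXiv:2607.00586.

[4] KAILATH, T. (1967). The divergence and Bhattacharyya distance measures in signal selection. *IEEE Trans. Commun. Technol.* **15** 52–60.

[5] LE CAM, L. and YANG, G. L. (2000). *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed. Springer, New York.

[6] MATTINGLY, J. C., PILLAI, N. S. and STUART, A. M. (2012). Diffusion limits of the random walk Metropolis algorithm in high dimensions. *Ann. Appl. Probab.* **22** 881–930.

[7] PILLAI, N. S., STUART, A. M. and THIÉRY, A. H. (2012). Optimal scaling and diffusion limits for the Langevin algorithm in high dimensions. *Ann. Appl. Probab.* **22** 2320–2356.

[8] ROBERTS, G. O., GELMAN, A. and GILKS, W. R. (1997). Weak convergence and optimal scaling of random walk Metropolis algorithms. *Ann. Appl. Probab.* **7** 110–120.

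[9] ROBERTS, G. O. and ROSENTHAL, J. S. (1998). Optimal scaling of discrete approximations to Langevin diffusions. *J. R. Stat. Soc. Ser. B Stat. Methodol.* **60** 255–268.

[10] VAN DER VAART, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press, Cambridge.

[11] VEDALDI, A. and ZISSERMAN, A. (2010). Efficient additive kernels via explicit feature maps. In *Proc. IEEE Conference on Computer Vision and Pattern Recognition* 3539–3546.

[12] VOGRINC, J. and KENDALL, W. S. (2021). Counterexamples for optimal scaling of Metropolis–Hastings chains with rough target densities. *Ann. Appl. Probab.* **31** 972–1019. arXiv:1910.09485.

[13] ZANELLA, G., BÉDARD, M. and KENDALL, W. S. (2017). A Dirichlet form approach to MCMC optimal scaling. *Stochastic Process. Appl.* **127** 4053–4082.
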